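\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Approximate Embezzlement as a Robust Self-Test,\\ with the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
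A catalyst that exactly embezzles an entangled state must contain infinitely many copies of it, and the protocol it performs is essentially unique. We determine what remains of this rigidity in the presence of error. Every commuting operator protocol with error $\eps$ is, up to local isometries and an idle auxiliary state, within $11\eps^{1/3}$ of an explicit reference protocol. No choice of reference achieves a better exponent. We deduce that the catalysts that embezzle a state with arbitrarily small error are precisely the norm limits of exact catalysts, so they are arbitrarily close to states containing infinitely many exact copies. Finally, we construct an exact universal catalyst that does not contain uncountably many entangled states simultaneously. These results answer two questions of Liu.
\end{abstract}

\section{Introduction}

In embezzlement of entanglement, Alice and Bob act locally on a shared catalyst, obtain an entangled target state, and leave the catalyst unchanged or nearly so. Van Dam and Hayden~\cite{vDH} showed that finite-dimensional catalysts achieve arbitrarily small error. Zero error is impossible in the tensor product model but possible with commuting operators~\cite{CLP}. The ability to embezzle is also closely tied to the classification of type III factors~\cite{LSWW}.

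Several recent works ask what embezzlement certifies. Liu~\cite{Liu} proved that a catalyst that exactly embezzles $g$ locally contains infinitely many copies of $g$. Harris~\cite{Harris} showed that every exact protocol comes from one and the same state on a tensor product of two Cuntz algebras. Paddock and Schmidt~\cite{PS} used this to self-test exact embezzlement of a Bell pair by a nonlocal game.

These results concern zero error, so they apply to no finite-dimensional catalyst. Combined with compactness, uniqueness of the exact state gives convergence of each fixed moment as the error vanishes, but it gives neither a rate nor local isometries. Liu asked whether approximate embezzlement is a robust self-test, and in what sense an approximate catalyst contains infinitely many copies. Liu also asked whether simultaneous containment extends from countable families of targets to the family of all targets.

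The contributions of this paper are the following.
\begin{itemize}
\item We prove that approximate embezzlement is a \textbf{robust self-test} for the catalyst and for both parties' operations. Error $\eps$ gives distance at most $11\eps^{1/3}$ from a reference protocol (Theorem~\ref{thm:upper}).
\item We prove that the exponent $1/3$ is \textbf{optimal} for every entangled target, even among finite-dimensional protocols (Theorem~\ref{thm:lower}).
\item We prove that if a catalyst embezzles with arbitrarily small error, then each of its protocols with error $\eps$ is within $15\eps^{1/3}$ of an exact protocol in the same algebras (Theorem~\ref{thm:exact}). We also extend the infinite-copies theorem to approximate catalysts in Liu's C*-algebraic model (Proposition~\ref{prop:cstar}).
\item We show that simultaneous containment fails for uncountable families (Theorem~\ref{thm:uncountable}).
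\end{itemize}

The main idea is to repeat the protocol until a rare marker word appears in its output. This adapts the first-return towers of ergodic theory~\cite{Kak}. If the marker has probability $p$, the accumulated error is of order $\eps/p$ and the boundary of the tower costs $\sqrt p$. The exponent $1/3$ balances the two.

The closest precedents for Theorem~\ref{thm:exact} concern an algebra and its commutant. Haagerup and Musat~\cite[Theorem 3.5]{HM} characterized the type III factors with separable predual that contain the hyperfinite III$_1$ factor with expectation. For III$_1$ factors in standard form, density of exact catalysts follows from their theorem and the Connes--St{\o}rmer theorem~\cite{CS}. Longo, van Luijk, Stottmeister and Wilming~\cite{LLSW} turn approximate embezzlement into exact embezzlement with success probability close to $1$, assuming Haag duality or a conditional expectation. Our exact protocol is deterministic, stays close to the given one, and needs no assumption on the two commuting algebras. In exchange, it perturbs the catalyst.

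\section{Approximate No-Input Embezzlement}

\subsection{Protocols}

The target is always an entangled vector in Schmidt form,
\[
\psi=\sum_{i=1}^d\sqrt{\lambda_i}\ket{ii},\qquad \lambda_1\ge\dots\ge\lambda_d>0,\qquad d\ge2 .
\]
We write $g$ for the corresponding state on $\mathbb M_d\otimes\mathbb M_d$, and $\sigma=\operatorname{diag}(\lambda_i)$. For a word $u=u_1\cdots u_n$ in the letters $1,\dots,d$ we put $\lambda_u=\lambda_{u_1}\cdots\lambda_{u_n}$. The empty word is $\varnothing$.

A \emph{system} is a pair of commuting von Neumann algebras $\cA,\cB$ on a Hilbert space $\cH$. A \emph{local map} of Alice is a bounded operator $\cH\otimes\cK\to\cH\otimes\cK'$ whose matrix entries lie in $\cA$, where $\cK,\cK'$ are registers that she holds. Bob's local maps are defined in the same way and commute with Alice's. We suppress identity factors and the order of registers. The index $X$ stands for $A$ or $B$.

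\begin{definition}[Protocol]
A \emph{protocol} $\mathsf P=(\Omega,V_A,V_B)$ consists of a unit vector $\Omega\in\cH$ and local isometries
\[
V_A=\sum_i a_i\otimes\ket i,\qquad V_B=\sum_i b_i\otimes\ket i
\]
from $\cH$ to $\cH\otimes\C^d$. Its \emph{error} is $\|V_AV_B\Omega-\Omega\otimes\psi\|$. It is an \emph{$\eps$-protocol} if the error is at most $\eps$, and \emph{exact} if the error is $0$. It is a \emph{tensor product protocol} if $\cH=\cK_A\otimes\cK_B$ and $\cA,\cB$ are the full operator algebras of the two factors.
\end{definition}

This is the no-input model of~\cite{Liu}. A standard protocol with local unitaries gives a no-input protocol with the same error once the input $\ket{00}$ is fixed.

\subsection{Closeness to a Reference}

We use the usual local dilation notion of robust self-testing~\cite{MPS}.

\begin{definition}[Closeness]\label{def:close}
Let $\mathsf R=(\Lambda,S_A,S_B)$ be a tensor product protocol on $\cK_A\otimes\cK_B$. A protocol $\mathsf P$ is \emph{$\delta$-close} to $\mathsf R$ if there are local isometries $T_X:\cH\to\cH\otimes\cL_X\otimes\cK_X$ and a unit vector $\chi\in\cH\otimes\cL_A\otimes\cL_B$ such that, with $T=T_AT_B$,
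\[
\|T\Omega-\chi\otimes\Lambda\|\le\delta,\qquad \|TV_X\Omega-\chi\otimes S_X\Lambda\|\le\delta\quad(X=A,B).
\]
\end{definition}

\begin{remark}
The isometries use no communication and no additional entanglement, and the reference operations do not touch $\chi$. Our reference depends on $\psi$ and $\eps$ but not on $\mathsf P$. The dependence on $\eps$ cannot be avoided: by Lemma~\ref{lem:spread} below, no single reference works for arbitrarily small $\delta$.
\end{remark}

\section{Robust Certification of Embezzlement Protocols}

\subsection{The Reference Protocol}

Fix a nonempty proper subset $I\subset\{1,\dots,d\}$ and an integer $\ell\ge1$. A \emph{marker} is a word of length $\ell$ whose first $\ell-1$ letters lie in $I$ and whose last letter does not. Let $\cM$ be the set of markers, and put
\[
\alpha=\sum_{i\in I}\lambda_i,\qquad p=\sum_{m\in\cM}\lambda_m=\alpha^{\ell-1}(1-\alpha).
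\]
Let $\cW$ be the set of words, including $\varnothing$, that contain no marker as a block of consecutive letters.

Two occurrences of markers cannot overlap, since the last letter of the earlier one would then lie in $I$. This has two consequences.
\begin{enumerate}
\item[(a)] The words whose first marker occurs at the very end are exactly the words $wm$ with $w\in\cW$ and $m\in\cM$. We call them \emph{stopped}. No stopped word is a proper prefix of another.
\item[(b)] The words $iw\notin\cW$, where $i$ is a letter and $w\in\cW$, are exactly the words $mw'$ with $m\in\cM$ and $w'\in\cW$.
\end{enumerate}

Let $q_n=\sum_{w\in\cW,\,|w|=n}\lambda_w$, the probability that $n$ independent letters contain no marker.

\begin{lemma}\label{lem:q}
We have $\sum_{n\ge0}q_n=1/p$ and $\sum_{n\ge0}\sqrt{q_n}\le3/p$.
\end{lemma}
\begin{proof}
The sequence is nonincreasing, and $q_n=1$ for $n<\ell$. For $n\ge\ell-1$, (a) gives
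\[
q_n-q_{n+1}=p\,q_{n+1-\ell}\ge p\,q_n .
\]
Thus $q_{\ell-1+k}\le(1-p)^k$. Summing the equality over $n\ge\ell-1$ gives $\sum_nq_n=1/p$, and hence $\ell\le1/p$. Therefore $\sum_n\sqrt{q_n}\le\ell+(1-\sqrt{1-p})^{-1}\le3/p$.
\end{proof}

Define the unit vectors
\[
\Lambda=\sum_{w\in\cW}\sqrt{p\lambda_w}\ket{w,w},\qquad \Gamma=\sum_{m\in\cM}\sqrt{\lambda_m/p}\ket{m,m}.
\]
Let $S^0:\ell^2(\cW)\to\ell^2(\cW)\otimes\C^d$ output the first letter of a word:
\[
S^0\ket{iw}=\ket w\ket i,\qquad S^0\ket\varnothing=0 .
\]
Its range projection $\Pi$ projects onto the span of the $\ket w\ket i$ with $iw\in\cW$. By (b), $\Pi\ne1$. Extend $S^0$ to an isometry $S$ by sending $\ket\varnothing$ to any unit vector in the range of $1-\Pi$.

\begin{definition}[Reference Protocol]
The protocol $\mathsf R_p$ has catalyst $\Lambda$ and operations $S_A=S_B=S$.
\end{definition}

Thus the catalyst stores a random number of output letters, and each party hands over the first one. The store is empty with probability $p$.

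\subsection{Approximate Embezzlement Implies Closeness to the Reference}

For a word $u=u_1\cdots u_n$ write $a_u=a_{u_n}\cdots a_{u_1}$, and define $b_u$ similarly. Running the protocol until the first marker appears gives the maps
\[
W_A=\sum_{w\in\cW,\,m\in\cM}a_{wm}\otimes\ket w\ket m,\qquad W_B=\sum_{w\in\cW,\,m\in\cM}b_{wm}\otimes\ket w\ket m .
\]

\begin{proposition}\label{prop:extract}
For an $\eps$-protocol, these sums converge strongly to local contractions, and
\[
2-2\operatorname{Re}\ip{\Omega\otimes\Lambda\otimes\Gamma}{W_AW_B\Omega}\le(3\eps/p)^2 .
\]
\end{proposition}
\begin{proof}
Let $C_n$ consist of the stopped words of length at most $n$ and the words of $\cW$ of length $n$. We obtain $C_{n+1}$ from $C_n$ by replacing each word $w$ of the second kind by its $d$ extensions $wi$. Define a local isometry $Z_{A,n}:\cH\otimes\ell^2(C_n)\to\cH\otimes\ell^2(C_{n+1})$ that acts as the identity on stopped words and otherwise by
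\[
\xi\otimes\ket w\longmapsto\sum_ia_i\xi\otimes\ket{wi}.
\]
Then $Y_{A,n}:=Z_{A,n-1}\cdots Z_{A,0}=\sum_{u\in C_n}a_u\otimes\ket u$ is an isometry. Hence $\sum_{w,m}a_{wm}^*a_{wm}\le1$, which proves the first assertion. The same construction applies to Bob.

Let $\Theta_n=\sum_{u\in C_n}\sqrt{\lambda_u}\ket{u,u}$, a unit vector. Then
\[
Z_{A,n}Z_{B,n}(\Omega\otimes\Theta_n)-\Omega\otimes\Theta_{n+1}
=\sum_{\substack{w\in\cW\\|w|=n}}\sqrt{\lambda_w}\sum_{i,j}\big(a_ib_j\Omega-\delta_{ij}\sqrt{\lambda_i}\,\Omega\big)\otimes\ket{wi,wj},
\]
and this vector has norm at most $\eps\sqrt{q_n}$. Telescoping and Lemma~\ref{lem:q} give
\[
2-2\operatorname{Re}\ip{\Omega\otimes\Theta_n}{Y_{A,n}Y_{B,n}\Omega}=\|Y_{A,n}Y_{B,n}\Omega-\Omega\otimes\Theta_n\|^2\le(3\eps/p)^2 .
\]
The words that are not stopped contribute at most $\sqrt{q_n}$ to the inner product, which tends to $0$. The contribution of the stopped words tends to $\ip{\Omega\otimes\Lambda\otimes\Gamma}{W_AW_B\Omega}$.
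\end{proof}

\begin{proposition}\label{prop:close}
Every $\eps$-protocol is $(2\sqrt p+9\eps/p)$-close to $\mathsf R_p$.
\end{proposition}
\begin{proof}
Fix $m_0\in\cM$. Using one flag qubit, complete $W_X$ to the local isometry
\[
T_X=W_X\otimes\ket0+(1-W_X^*W_X)^{1/2}\otimes\ket\varnothing\ket{m_0}\ket1 .
\]
Put $\chi=\Omega\otimes\Gamma\otimes\ket{00}$, $z=T\Omega$ and $\eta=3\eps/p$. Proposition~\ref{prop:extract} says that $\|z-\chi\otimes\Lambda\|\le\eta$.

Since $a_{wm}a_i=a_{iwm}$, we have the exact identity
\[
\Pi\,W_AV_A=\sum_{iw\in\cW,\ m\in\cM}a_{iwm}\otimes\ket w\ket i\ket m=S^0_AW_A .
\]
Let $x=TV_A\Omega$. Let $E$ project onto both flags being $0$, and let $F$ project onto both flags being $0$ and Alice's word being nonempty. The identity gives $\Pi Ex=S_AFz$. Since $\Pi E$ is a projection and $x,z$ are unit vectors,
\[
\|x-S_AFz\|=\sqrt{1-\|Fz\|^2}=\|(1-F)z\|\le\eta+\sqrt p .
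\]
Hence $\|x-S_Az\|\le2\eta+2\sqrt p$, and so $\|x-\chi\otimes S_A\Lambda\|\le3\eta+2\sqrt p$. The argument for Bob is the same.
\end{proof}

We can now prove the main theorem. Put $\eps_\psi=\big((1-\lambda_1)/3\big)^{3/2}$.

\begin{theorem}[Robust Self-Test]\label{thm:upper}
For $0<\eps\le\eps_\psi$ there is a reference protocol $\mathsf R_p$ to which every $\eps$-protocol, in every system, is $11\eps^{1/3}$-close.
\end{theorem}
\begin{proof}
Let $I$ be the shortest initial segment of $\{1,\dots,d\}$ with $\alpha\ge1/3$. Either $I=\{1\}$ or $\alpha<2/3$, so $1-\alpha\ge(1-\lambda_1)/3\ge\eps^{2/3}$. Take the least $\ell$ for which $p\le3\eps^{2/3}$. As $\alpha\ge1/3$, we get $\eps^{2/3}\le p\le3\eps^{2/3}$. In this range,
\begin{equation}\label{eq:balance}
2\sqrt p+9\eps/p\le11\eps^{1/3},\qquad 4\sqrt p+9\eps/p\le13\eps^{1/3}.
\end{equation}
The first inequality and Proposition~\ref{prop:close} prove the theorem. The second will be used in Section~\ref{sec:exact}.
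\end{proof}

\subsection{Optimality of the Exponent}

\begin{theorem}[Optimality]\label{thm:lower}
For every target $\psi$ there is $c_\psi>0$ with the following property. Let $0<\eps\le1$, and let $\mathsf R$ be any tensor product protocol, of finite or infinite dimension. If every finite-dimensional tensor product $\eps$-protocol is $\delta$-close to $\mathsf R$, then $\delta\ge c_\psi\eps^{1/3}$.
\end{theorem}

We test $\mathsf R$ against two kinds of protocol. Nearly exact protocols force its catalyst to hold at least of order $\delta^{-2}$ ebits. Protocols with a small, weakly entangled branch force it to hold at most of order $1+\delta/\eps$ ebits.

Assume the hypothesis of the theorem. We may take $0<\delta\le1/4$. Write $\mathsf R=(\Lambda,S_A,S_B)$, let $\rho_A,\rho_B$ be the reduced density operators of $\Lambda$, and let $r_1\ge r_2\ge\cdots$ be their nonzero eigenvalues.

The test protocols $\mathsf P_N$, $N\ge1$, are a weighted form of the protocol of Leung, Toner and Watrous~\cite{LTW}. Each party's space is spanned by all words of length at most $N$, and
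\[
\Omega_N=\sum_wc_{|w|}\sqrt{\lambda_w}\ket{w,w},\qquad c_n=\sqrt{\tfrac2{N+1}}\,\sin\tfrac{\pi n}{N+1}.
\]
Both isometries act by $\ket{iw}\mapsto\ket w\ket i$ and $\ket\varnothing\mapsto\ket{1^N}\ket1$. Since $c_0=c_{N+1}=0$, the error is
\[
\Big(\sum_{n=0}^N(c_{n+1}-c_n)^2\Big)^{1/2}=2\sin\frac{\pi}{2N+2}\le\frac\pi{N+1}.
\]
The Schmidt rank of $\Omega_N$ is at most $d^{N+1}$, and its Schmidt coefficients are at most $\sqrt{2/(N+1)}$.

We use two standard inequalities for Hilbert--Schmidt operators $Y,Z$. The first is the Araki--Yamagami inequality~\cite{AY}, $\|\,|Y|-|Z|\,\|_2\le\sqrt2\,\|Y-Z\|_2$. The second is Mirsky's inequality~\cite{Mir}, $\|s(Y)-s(Z)\|_{\ell^2}\le\|Y-Z\|_2$, where $s$ lists the singular values in decreasing order. We apply both to bipartite vectors, for which $s$ lists the Schmidt coefficients.

\begin{lemma}\label{lem:spread}
Let $\theta=\sqrt{\lambda_1}$ and $\kappa=1-\sqrt\theta$. For every $t>0$,
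\[
\sum_{k:\ \theta t<r_k\le t}r_k\le(15\delta/\kappa)^2 .
\]
\end{lemma}
\begin{proof}
Apply Definition~\ref{def:close} to $\mathsf P_N=(\Omega,V_A,V_B)$ with $N$ large, and denote its error by $\eps'$. Put $z=T\Omega$, $x=TV_A\Omega$ and $y=S_A\Lambda$. The vector $y$ does not depend on $N$, and $\eps'\to0$ as $N\to\infty$.

\smallskip
\textbf{The reference has small error.} We have $\|S_AT_A\Omega-T_AV_A\Omega\|=\|S_Az-x\|\le2\delta$. Writing $\approx_\gamma$ for distance at most $\gamma$,
\[
\chi\otimes S_AS_B\Lambda\ \approx_\delta\ T_BV_BS_AT_A\Omega\ \approx_{2\delta}\ TV_AV_B\Omega\ \approx_{\eps'}\ z\otimes\psi\ \approx_\delta\ \chi\otimes\Lambda\otimes\psi .
\]
Letting $N\to\infty$ gives $\|S_AS_B\Lambda-\Lambda\otimes\psi\|\le4\delta$.

\smallskip
\textbf{Alice's operation raises her eigenvalue.} Alice's reduced states in these two vectors are $S_A\rho_AS_A^*$ and $\rho_A\otimes\sigma$. Apply the Araki--Yamagami inequality and multiply on the right by $S_A$. This gives
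\[
\|S_A\rho_A^{1/2}-(\rho_A\otimes\sigma)^{1/2}S_A\|_2\le4\sqrt2\,\delta .
\]
In an eigenbasis of $\rho_A$ that extends a Schmidt basis, with zero eigenvalues now included, this reads
\[
\sum_{i,j,k}|\bra{j,i}S_A\ket k|^2\big(\sqrt{r_k}-\sqrt{\lambda_ir_j}\big)^2\le32\delta^2 .
\]
If $r_k\ge\theta r_j$, then $\lambda_ir_j\le\theta r_k$, so the squared bracket is at least $\kappa^2r_k$. Let $E$ be the joint spectral projection of $\rho_A$ and $\rho_B$ for the set where $\rho_B\ge\theta\rho_A$. Then
\[
\beta:=\|Ey\|=\Big(\sum_{i,j,k:\ r_k\ge\theta r_j}r_k|\bra{j,i}S_A\ket k|^2\Big)^{1/2}\le6\delta/\kappa .
\]

\smallskip
\textbf{Little weight crosses any threshold.} Let $P$ and $Q$ be the spectral projections of $\rho_A$ and $\rho_B$ for $(t,\infty)$. Since $(P-Q)\Lambda=0$, we have $|\ip z{(P-Q)z}|\le\delta^2$.

Alice's isometries do not affect Bob's observables, so $\ip x{Qx}=\ip z{Qz}$. With $G=T_A^*PT_A\in\cA$ we also have
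\[
\ip x{Px}=\ip{V_AV_B\Omega}{GV_AV_B\Omega}\le\ip\Omega{G\Omega}+2\eps'=\ip z{Pz}+2\eps' .
\]
Consequently
\[
\|P(1-Q)x\|^2-\|(1-P)Qx\|^2=\ip x{(P-Q)x}\le\delta^2+2\eps' .
\]
Now $(1-P)Q\le E$ and $\|x-\chi\otimes y\|\le\delta$, so $\|(1-P)Qx\|\le\delta+\beta$. Passing from $x$ to $y$ and letting $N\to\infty$, we get
\[
\|P(1-Q)y\|\le\delta+\sqrt{\delta^2+(\delta+\beta)^2}\le3\delta+\beta .
\]

Outside $E$, an eigenvalue of $\rho_B$ above $\theta t$ forces the eigenvalue of $\rho_A$ above $t$. Hence the spectral projection of $\rho_B$ for $(\theta t,t]$ is at most $E+P(1-Q)$. Bob's reduced state in $y$ is $\rho_B$, so the sum in the statement is at most
\[
\beta^2+(3\delta+\beta)^2\le(3\delta+2\beta)^2\le(15\delta/\kappa)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $N=\lceil4\pi\delta/\eps\rceil$ and $D=d^{N+1}$. Then $r_1+\dots+r_D\ge8/9$.
\end{lemma}
\begin{proof}
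Take the direct sum of $\mathsf P_N$ and $\mathsf P_L$ on each party's side, with catalyst
\[
\Omega^{(L)}=4\delta\,\Omega_N\oplus\sqrt{1-16\delta^2}\,\Omega_L .
\]
Its squared error is at most $16\pi^2\delta^2/(N+1)^2+\pi^2/(L+1)^2$, which is below $\eps^2$ for large $L$. Local isometries preserve Schmidt coefficients. By Mirsky's inequality there are therefore unit vectors $\chi_L$ with
\[
\|s(\Omega^{(L)})-s(\chi_L\otimes\Lambda)\|_{\ell^2}\le\delta .
\]

As $L\to\infty$, the sequence $s(\Omega^{(L)})$ converges entrywise to $4\delta\,s(\Omega_N)$. The $k$-th entry of $s(\chi_L)$ is at most $k^{-1/2}$. Along a subsequence, $s(\chi_L)$ thus converges uniformly to $s(\chi)$ for some vector $\chi$ of norm at most $1$. Decreasing rearrangement is a contraction in the supremum norm, so $s(\chi_L\otimes\Lambda)\to s(\chi\otimes\Lambda)$ uniformly. Fatou's lemma gives
\[
\|4\delta\,s(\Omega_N)-s(\chi\otimes\Lambda)\|_{\ell^2}\le\delta .
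\]

It follows that $\|\chi\|\ge3\delta$. Since $\Omega_N$ has Schmidt rank at most $D$, it also follows that the entries of $s(\chi\otimes\Lambda)$ after the first $D$ have squared sum at most $\delta^2\le\|\chi\|^2/9$. The first $D$ entries have squared sum at most $\|\chi\|^2(r_1+\dots+r_D)$, because each Schmidt coefficient of $\chi$ is paired among them with at most $D$ coefficients of $\Lambda$. These two bounds prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
With $N$ and $D$ as in Lemma~\ref{lem:narrow}, let $n=\lceil(N+3)\log d/\log(1/\theta)\rceil$, so that $D\theta^n\le1/4$. By Lemma~\ref{lem:spread}, the eigenvalues in $(\theta^n,1]$ have total weight at most $n(15\delta/\kappa)^2$. Hence
\[
\tfrac89\le r_1+\dots+r_D\le n(15\delta/\kappa)^2+\tfrac14 .
\]
Moreover $n\le C(4\pi\delta/\eps+4)$, where $C=1+\log d/\log(1/\theta)$. So $\delta^3/\eps+\delta^2$ is bounded below by a positive constant depending only on $\psi$. As $\eps\le1$, this gives $\delta\ge c_\psi\eps^{1/3}$.
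\end{proof}

\section{Implications for Infinite Copies of $g$}

Following~\cite{Liu}, a state $f$ on $\cF_A\otimes_{\max}\cF_B$ \emph{locally contains} a state $h$ on $\cG_A\otimes\cG_B$ if $f\circ(\pi_A\otimes\pi_B)=h$ for some $*$-monomorphisms $\pi_X:\cG_X\to\cF_X$. Containing infinitely many copies of $g$ means containing $g^{\otimes\infty}$. Theorem~1 of~\cite{Liu} states that this holds whenever $f\circ(\Phi_A\otimes\Phi_B)=f\otimes g$ for $*$-isomorphisms $\Phi_X:\cF_X\otimes\mathbb M_d\to\cF_X$.

\subsection{Approximate Catalysts Are Limits of Exact Catalysts}\label{sec:exact}

Call a unit vector \emph{embezzling} if it is the catalyst of protocols for $\psi$ with arbitrarily small error. For two protocols in the same system, put
\[
\operatorname{dist}(\mathsf P,\mathsf P')=\max\big\{\|\Omega-\Omega'\|,\ \|V_A\Omega-V_A'\Omega'\|,\ \|V_B\Omega-V_B'\Omega'\|\big\}.
\]

\begin{theorem}[Stability]\label{thm:exact}
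Let $0<\eps\le\eps_\psi$, and let $\mathsf P$ be an $\eps$-protocol with embezzling catalyst in an arbitrary system. Then the same system has an exact protocol within distance $15\eps^{1/3}$ of $\mathsf P$. Its catalyst locally contains infinitely many copies of $g$.

In particular, the embezzling vectors are exactly the norm limits of catalysts of exact protocols.
\end{theorem}

The proof uses the following two operator-algebraic facts, which are proved in the Appendix.

\begin{lemma}\label{lem:infinite}
\begin{enumerate}
\item[(i)] If $\Omega$ is embezzling, then $z\Omega=0$ for every finite central projection $z$ of $\cA$ or of $\cB$.
\item[(ii)] If $\cA$ is properly infinite, then every local contraction $V:\cH\to\cH\otimes\C^d$ of Alice is the weak limit of a sequence of local unitaries $U_n$. In that case $\|U_n\xi-V\xi\|^2\to\|\xi\|^2-\|V\xi\|^2$ for all $\xi$.
\end{enumerate}
\end{lemma}

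To reduce the error, we follow the reference protocol and call a much better protocol whenever the store is empty.

\begin{proposition}\label{prop:step}
In the setting of Theorem~\ref{thm:exact}, suppose that $\cA$ and $\cB$ are properly infinite. For every $\gamma>0$ there is a $\gamma$-protocol with embezzling catalyst within distance $14\eps^{1/3}$ of $\mathsf P$.
\end{proposition}
\begin{proof}
Choose the markers as in Theorem~\ref{thm:upper}. By Lemma~\ref{lem:infinite}(ii), we may assume that $V_A$ and $V_B$ are unitary. This changes $\mathsf P$ and its error by an arbitrarily small amount, which we absorb in the gap between the constants $13$ and $14$.

Now $a_ia_j^*=\delta_{ij}1$. No stopped word is a proper prefix of another, so $W_AW_A^*=1$, and likewise $W_BW_B^*=1$. With $W=W_AW_B$, the vector
\[
\Omega'=W^*(\Omega\otimes\Lambda\otimes\Gamma)
\]
therefore has norm $1$. Proposition~\ref{prop:extract} gives $\|\Omega-\Omega'\|\le3\eps/p$.

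By (b), we can define an isometry $G$ onto the range of $1-\Pi$ by $G\ket{w'}\ket m=\ket w\ket i$, where $iw=mw'$. Splitting $\Lambda\otimes\psi$ according to whether $iw\in\cW$ gives the orthogonal decomposition
\begin{equation}\label{eq:split}
\Lambda\otimes\psi=S_A^0S_B^0\Lambda+\sqrt p\,G_AG_B(\Lambda\otimes\Gamma).
\end{equation}
Take a second protocol with catalyst $\Omega$ and error $\eps'$. Let $W_X'$ be its contractions from Proposition~\ref{prop:extract}, for the same markers. Define
\[
\widehat V_X=S_X^0+G_XW_X'\bra\varnothing\ :\ \cH\otimes\ell^2(\cW)\to\cH\otimes\ell^2(\cW)\otimes\C^d .
\]
This is a contraction, since its two terms have orthogonal supports and orthogonal ranges. Letting $\widehat V_X$ act trivially on the marker register, put $\widetilde V_X=W_X^*\widehat V_XW_X$.

In $\Lambda$, Alice's word is empty exactly when Bob's is. Using this, $W_XW_X^*=1$ and \eqref{eq:split}, we obtain
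\begin{align*}
\ip{\Omega'\otimes\psi}{\widetilde V_A\widetilde V_B\Omega'}
&=\ip{\Omega\otimes\Lambda\otimes\psi}{\widehat V_A\widehat V_B(\Omega\otimes\Lambda)}\\
&=1-p+p\,\ip{\Omega\otimes\Lambda\otimes\Gamma}{W_A'W_B'\Omega}.
\end{align*}
By Proposition~\ref{prop:extract}, this tends to $1$ as $\eps'\to0$.

Next, apply the contraction $T^*$ to the estimate of Proposition~\ref{prop:close}. This gives
\[
\|V_X\Omega-W^*(\Omega\otimes S_X\Lambda\otimes\Gamma)\|\le2\sqrt p+9\eps/p .
\]
We have $\widetilde V_X\Omega'=W^*\widehat V_X(\Omega\otimes\Lambda\otimes\Gamma)$. The contractions $\widehat V_X$ and $S_X$ differ only on the empty word, which has amplitude $\sqrt p$. Therefore, by \eqref{eq:balance},
\[
\|V_X\Omega-\widetilde V_X\Omega'\|\le4\sqrt p+9\eps/p\le13\eps^{1/3}.
\]

Finally, use Lemma~\ref{lem:infinite}(ii) to replace first $\widetilde V_A$ and then $\widetilde V_B$ by unitaries, changing the inner product above arbitrarily little. Since $\|\widetilde V_X\Omega'\|\to1$ as $\eps'\to0$, the vectors $\widetilde V_X\Omega'$ also change arbitrarily little when $\eps'$ is small. We obtain protocols of arbitrarily small error at the required distance. Their catalyst $\Omega'$ does not depend on $\eps'$, so it is embezzling.
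\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $z_A,z_B$ be the largest finite central projections of $\cA,\cB$. By Lemma~\ref{lem:infinite}(i), we may restrict to $(1-z_A)(1-z_B)\cH$. The restricted algebras are properly infinite, and they are isomorphic to central summands of $\cA$ and $\cB$. Local isometries on them extend to the original system by $\xi\mapsto\xi\otimes\ket1$ on the complementary summands.

Apply Proposition~\ref{prop:step} repeatedly, with errors $\eps_n>0$ satisfying $14\sum_{n\ge1}\eps_n^{1/3}\le\eps^{1/3}$. We obtain $\eps_n$-protocols $(\Omega_n,V_{A,n},V_{B,n})$ that form a Cauchy sequence within distance $15\eps^{1/3}$ of $\mathsf P$. Let $\Omega'=\lim\Omega_n$, and let $V_X'$ be a weak cluster point of the $V_{X,n}$. Then $V_X'$ is a local contraction, and $V_{X,n}\Omega'\to V_X'\Omega'$ in norm. By commutation,
\[
\|(V_{A,n}V_{B,n}-V_A'V_B')\Omega'\|\le\|(V_{A,n}-V_A')\Omega'\|+\|(V_{B,n}-V_B')\Omega'\|\to0 .
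\]
Hence $V_A'V_B'\Omega'=\Omega'\otimes\psi$.

It remains to make the contractions isometric; compare~\cite[Section 2]{Harris}. Let $\omega$ be the state of $\Omega'$ on $\cA$, and let $e_A$ be its support. Since $\|V_X'\Omega'\|=1$, we have $V_X'^*V_X'\Omega'=\Omega'$. Thus $U_A=V_A'e_A$ is a partial isometry with initial projection $e_A$, and
\[
\omega(U_A^*xU_A)=\omega\otimes\operatorname{Tr}(\sigma\,\cdot)\,(x)\qquad(x\in\cA\otimes\mathbb M_d).
\]
Comparing the supports of the two sides gives $U_AU_A^*=e_A\otimes1$. So $U_A+(1-e_A)\otimes\ket1$ is a local isometry that agrees with $V_A'$ on $\Omega'$. Doing the same for Bob produces the exact protocol.

The map $x\mapsto U_A^*xU_A$ is a $*$-isomorphism from $e_A\cA e_A\otimes\mathbb M_d$ onto $e_A\cA e_A$, and similarly for Bob. These maps embezzle $g$ exactly from the state of $\Omega'$. By Liu's theorem, $\Omega'$ locally contains infinitely many copies of $g$.

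For the last assertion, an embezzling vector has protocols with $\eps$ arbitrarily small, so it is a limit of exact catalysts. Conversely, replacing a catalyst $\Omega$ by $\Omega'$ changes the error by at most $2\|\Omega-\Omega'\|$, so the set of embezzling vectors is closed.
\end{proof}

\begin{corollary}
Let $\Omega_0$ be the catalyst of an exact protocol for $\psi$, and let $(\Omega,V_A,V_B)$ be any $\eps$-protocol with $0<\eps\le\eps_\psi$. Then $(\Omega\otimes\Omega_0,V_A\otimes1,V_B\otimes1)$ is within distance $15\eps^{1/3}$ of an exact protocol in the product system.
\end{corollary}
\begin{proof}
The vector $\Omega\otimes\Omega_0$ is embezzling, so Theorem~\ref{thm:exact} applies.
\end{proof}

\begin{remark}\label{rem:central}
The catalyst must in general be perturbed. Suppose that $\Omega$ locally contains an entangled pure state, and let $\omega$ be its state on $\cA$. The projections onto the first Schmidt vectors give projections $e\in\cA$ and $e'\in\cB$ with $e\Omega=e'\Omega$ and $0<\omega(e)<1$. Then $\omega(xe)=\omega(ex)$ for all $x\in\cA$, so $e$ lies in the centralizer of $\omega$.

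Every III$_1$ factor with separable predual has a faithful normal state with trivial centralizer~\cite{MV}. In standard form, the vector of such a state is embezzling~\cite{LSWW}, but it contains no exact copy of $g$.
\end{remark}

\subsection{The C*-algebraic Model}

In the C*-algebraic model, the local $*$-homomorphisms need not be implemented by local isometries. Here the certification of infinite copies is still stable, by the familiar device of summable errors.

\begin{proposition}\label{prop:cstar}
Let $\cF_A,\cF_B$ be unital C*-algebras, and let $f$ be a state on $\cF=\cF_A\otimes_{\max}\cF_B$. Let $g_1,g_2,\dots$ be pure states on products $\cG_n=\cG_{A,n}\otimes\cG_{B,n}$ of matrix algebras, with repetitions allowed. Suppose that for all $n$ and all $\eps>0$ there are unital $*$-homomorphisms $\Phi_X:\cF_X\otimes\cG_{X,n}\to\cF_X$ with
\[
\|f\circ(\Phi_A\otimes\Phi_B)-f\otimes g_n\|\le\eps .
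\]
Then for every $\gamma\in(0,1)$ there is a state $f'$ with $\|f-f'\|\le\gamma$ that locally contains $\bigotimes_ng_n$.
\end{proposition}
\begin{proof}
Choose such maps $\Phi_n=\Phi_{A,n}\otimes\Phi_{B,n}$ with errors summing to at most $\gamma^2/2$. Put $\Psi_1=\Phi_1$ and $\Psi_{n+1}=\Psi_n\circ(\Phi_{n+1}\otimes\mathrm{id})$. By the triangle inequality,
\[
\|f\circ\Psi_n-f\otimes g_n\otimes\cdots\otimes g_1\|\le\gamma^2/2 .
\]
The maps $x\mapsto\Psi_n(1\otimes x)$ are compatible, so they define $\pi=\pi_A\otimes\pi_B$ on $\bigotimes_n\cG_n$. Each $\pi_X$ is injective, because its domain is simple.

Let $P_n$ be the image under $\pi$ of the support of $g_1\otimes\cdots\otimes g_n$. These projections decrease, and $f(P_n)\ge1-\gamma^2/4$. In the GNS representation of $f$, with cyclic vector $\Omega$, let $P$ be their strong limit. Let $f'$ be the state of $P\Omega/\|P\Omega\|$. Then $f'(P_n)=1$ for all $n$, so $f'\circ\pi=\bigotimes_ng_n$ by purity. Finally, $\|f-f'\|\le2\sqrt{1-\|P\Omega\|^2}\le\gamma$.
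\end{proof}

\subsection{Countability Is Necessary}

An exact universal catalyst contains any countable family of targets simultaneously~\cite{Liu}. We show that this cannot be extended. As in~\cite{Liu}, \emph{simultaneous} copies are required to commute with each other and to be independent in the catalyst state.

\begin{theorem}\label{thm:uncountable}
There is a system with a vector $\Omega$ that exactly embezzles every target $\psi$ by local unitaries $V_A,V_B$, but in which every family of simultaneous local copies of entangled pure states is countable.
\end{theorem}

Conjugation by $V_A$ and $V_B$ gives $*$-isomorphisms, so $\Omega$ is also an exact universal catalyst in the C*-algebraic model. The proof uses Popa's argument on relative commutants in free products~\cite{Popa}; see~\cite{Ueda} for non-tracial states.

\begin{proof}
For each Schmidt vector $\lambda$, let $(\cN_\lambda,\varphi_\lambda)$ be the von Neumann algebra generated by the Cuntz algebra $\mathcal O_d$ in the quasi-free state with weights $\lambda$~\cite{Izumi,Harris}. It has separable predual, the state $\varphi_\lambda$ is faithful, and the modular group acts on the Cuntz isometries by $v_j\mapsto\lambda_j^{it}v_j$.

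Let $(\cA,\omega)$ be the free product of all the $(\cN_\lambda,\varphi_\lambda)$, acting on its GNS space $\cH$ with vector $\Omega$, and let $\cB=\cA'$. The state $\omega$ is faithful, and its modular group restricts to that of each $\varphi_\lambda$. Write $J$ and $\Delta$ for the modular conjugation and the modular operator. For a given target, put $a_i=v_i^*$ and $b_j=Jv_j^*J$. Then $V_A$ and $V_B$ are unitary, and
\[
a_ib_j\Omega=v_i^*\Delta^{1/2}v_j\Omega=\delta_{ij}\sqrt{\lambda_i}\,\Omega .
\]
So the protocol is exact.

Suppose that there are uncountably many simultaneous copies. By Remark~\ref{rem:central}, they give uncountably many commuting independent projections $e_t$ in the centralizer of $\omega$, with $0<\omega(e_t)<1$. For some $c>0$, a sequence of distinct ones has $\omega(e_t)\in[c,1-c]$. This sequence generates a diffuse abelian algebra, which contains unitaries $u_n$ tending weakly to $0$.

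Each element of $\cA$ lies in the free product of countably many $\cN_\lambda$, because each vector of $\cH$ has only countably many nonzero components in the decomposition by reduced words. So all the $u_n$ lie in one such countable free product $\cA_0$. The space $\cH_0=\overline{\cA_0\Omega}$ is separable.

Write $\cA$ as the free product of $\cA_0$ and the remaining factors. The reduced word decomposition gives
\[
\cH\ominus\cH_0\cong\cH_0\otimes\cK\otimes\cH_0
\]
for some Hilbert space $\cK$, with $\cA_0$ acting on the first factor and $J\cA_0J$ on the last. Hence the unitaries $u_nJu_nJ$, for which $\cH_0$ is a reducing subspace, tend weakly to $0$ on $\cH\ominus\cH_0$.

On the other hand, $u_n$ lies in the centralizer and commutes with every $e_t$, so
\[
u_nJu_nJ\,e_t\Omega=u_ne_tu_n^*\Omega=e_t\Omega .
\]
Therefore $e_t\Omega\in\cH_0$ for all $t$. By independence, the vectors $(e_t-\omega(e_t))\Omega$ form an uncountable orthogonal family of nonzero vectors in $\cH_0$. This contradicts separability.
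\end{proof}

\section{Conclusion and Discussions}

Approximate embezzlement of any entangled pure bipartite state is a robust self-test, and its optimal robustness is $\Theta(\eps^{1/3})$. A catalyst that embezzles with arbitrarily small error is arbitrarily close to an exact catalyst, and hence to one that contains infinitely many exact copies of the target. The orthogonality of different infinite product states, which Liu identified as an obstacle, causes no difficulty here, because the approximation is made in the catalyst while the copies are exact. Simultaneous containment, however, stops at countable families.

Three questions remain. First, Theorem~\ref{thm:lower} concerns closeness to a single reference, and we do not know whether the exponent in Theorem~\ref{thm:exact} is optimal. Second, our stopping rule relies on all parties reading the same letters, which fails for multipartite targets without a Schmidt decomposition. Third, our hypothesis is the embezzlement error itself. A device-independent version would have to bound this error in terms of the score in a game such as that of~\cite{PS}.

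\appendix
\section{Proof of Lemma~\ref{lem:infinite}}

Related obstructions to embezzlement in semifinite algebras appear in~\cite{LSWW}, and part (ii) is standard. We include the proofs for completeness.

\begin{proof}
\textbf{(i)} Let $\omega$ be the state of $\Omega$ on $\cA$, and let $z\in\cA$ be a finite central projection. Let $\tau$ be the composition of $\omega$ with the center-valued trace of $z\cA$. Then $\tau$ is a normal trace with $\tau(z)\le1$, and its support dominates that of $\omega|_{z\cA}$. Hence $0\le y_n\le z$ and $\tau(y_n)\to0$ imply $\omega(y_n)\to0$.

Iterate a $1/n^2$-protocol $n$ times. This gives local isometries $Y_A=\sum_{|u|=n}a_u\otimes\ket u$ and $Y_B$ with
\[
\|Y_AY_B\Omega-\Omega\otimes\psi^{\otimes n}\|\le1/n .
\]
Put $y_n=z\sum_{|u|=n}\lambda_ua_ua_u^*$. This is the partial expectation of the projection $zY_AY_A^*$ in the state $\sigma^{\otimes n}$, so $0\le y_n\le z$. By the trace property,
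\[
\tau(y_n)\le\lambda_1^n\,\tau\Big(z\sum_ua_u^*a_u\Big)\le\lambda_1^n\to0 .
\]
On the other hand, $zY_AY_A^*$ has expectation $\omega(y_n)$ in $\Omega\otimes\psi^{\otimes n}$ and expectation $\omega(z)$ in $Y_AY_B\Omega$. Thus $\omega(z)\le\omega(y_n)+2/n\to0$. The argument for $\cB$ is the same.

\smallskip
\textbf{(ii)} A properly infinite algebra contains $d$ Cuntz isometries, and these form a local unitary $\cH\to\cH\otimes\C^d$. Composing with its inverse, it suffices to approximate a contraction $v\in\cA$ weakly by unitaries of $\cA$.

Identify $\cA$ with $\cA\,\overline\otimes\,\mathbb B(\ell^2)$, and let $v_n$ be the compression of $v$ to the first $n$ coordinates. Let $u_n$ act as
\[
\begin{pmatrix}v_n&(1-v_nv_n^*)^{1/2}\\(1-v_n^*v_n)^{1/2}&-v_n^*\end{pmatrix}
\]
on the first $2n$ coordinates and as the identity on the rest. Each $u_n$ is unitary and has the same compression to the first $n$ coordinates as $v$, so $u_n\to v$ weakly. The last assertion follows by expanding $\|U_n\xi-V\xi\|^2$.
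\end{proof}

\end{document}
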